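\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FI}{\mathsf{FI}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Hm}{H_{\mathfrak m}}
\newcommand{\Mo}{M^{\circ}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\coker}{coker}

\title{Transfer maps and stable ranges for ordered configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using a fixed point transfer and the exact sequence of a single puncture, we improve the representation stability ranges for the cohomology of ordered configuration spaces of a closed manifold $M$. Rationally, we halve the slope of the known general bounds for every $M$, and we show that the Betti numbers are polynomial in the number $n$ of points as soon as $n>\chi(M)$, in all cohomological degrees at once. Integrally, in dimension $d\geq 4$, we lower the bound on the generation degree of $H^j$ from $2j$ to $\max(j,2j-2d+6)$, and to the optimal value $j$ when $\chi(M)=0$.
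\end{abstract}

\section{Introduction}

In this paper, we sharpen the stable ranges for the cohomology of ordered configuration spaces of closed manifolds. Representation stability for these spaces is due to Church \cite{Ch}, Church--Ellenberg--Farb \cite{CEF} and Church--Ellenberg--Farb--Nagpal \cite{CEFN}. Linear integral ranges were found by Church--Miller--Nagpal--Reinhold \cite{CMNR} and improved by Miller--Wilson \cite{MW20}, Bahran \cite{Ba} and Gu\`es \cite{Gu}. The best of these general ranges for closed manifolds are twice those for open manifolds. We show that, rationally, this factor of two can be replaced by an additive error depending only on the Euler characteristic.

An \emph{$\FI$-module} $V$ is a functor $S\mapsto V_S$ from finite sets and injections to abelian groups. Write $H_a^{\FI}$ for the left derived functors of
\[
H_0^{\FI}(V)_S=\coker\Big(\bigoplus_{T\subsetneq S}V_T\to V_S\Big),
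\]
and $t_a(V)$ for the largest $n$ with $H_a^{\FI}(V)_n\neq0$, or $-1$ if there is none. The \emph{generation degree} of $V$ is $t_0(V)$ and its \emph{presentation degree} is $\max(t_0(V),t_1(V))$. We say that $V$ has \emph{range $(a,b)$} if these are at most $a$ and $b$ respectively. A module is \emph{induced} if it has the form $\cI(U)_S=\bigoplus_{B\subseteq S}U_B$ for a functor $U$ on finite sets and bijections. It is \emph{semi-induced} if it has a finite filtration with induced quotients.

Let $M$ be a connected topological manifold of dimension $d\geq2$, and let $F_S(M)$ be the space of injections $S\to M$. For a commutative ring $R$, the groups $H^j(F_S(M);R)$ form an $\FI$-module $H^j(F(M);R)$. Put $\alpha=2$ if $d=2$ and $\alpha=1$ if $d\geq3$. When $M$ is noncompact, this module is induced and has range $(\alpha j,\alpha j)$ \cite{CEF,MW19}. For closed $M$ and $R=\Z$, Miller--Wilson \cite[Theorem 1.1]{MW20} obtained the range $(2\alpha j,2\alpha j+1)$. Bahran \cite[Theorem G]{Ba} and Gu\`es \cite[Theorem B]{Gu} refined this, but without connectivity hypotheses on $M$ their ranges still have slope $2\alpha$. We state our main theorem in terms of the following numbers.
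\[
\begin{array}{c|cccc}
 & d=2 & d=3 & d=4 & d\geq5\\ \hline
a_j & 2j+1 & j+1 & j & j\\
b_j & 2j+2 & j+2 & j+1 & j
\end{array}
\]

\begin{theorem}\label{main}
Let $M$ be a closed connected manifold of dimension $d\geq2$ and Euler characteristic $\chi$, and let $V=H^j(F(M);R)$.
\begin{enumerate}
\item[(i)] Suppose that $R=\Q$, or more generally that every prime $p\leq 2\alpha j-\chi$ is invertible in $R$. If $\chi<0$, then $V$ is semi-induced and has range $(\alpha j,\alpha j)$. If $\chi\geq0$, then $V$ has range
\[
\big(a_j+\lfloor\chi/2\rfloor,\ b_j+\lfloor\chi/2\rfloor\big).
\]
\item[(ii)] If $R=\Q$ and $j\geq2\chi+2$, then $V$ has range $(a_j,b_j)$.
\item[(iii)] If $\chi=0$ in $R$, for example if $R=\Z$ and $d$ is odd, then $V$ has range $(a_j,b_j)$.
\item[(iv)] If $d\geq4$, then for $R=\Z$ or any other ring, $V$ has range
\[
\big(\max(j,\,2j-2d+6),\ \max(j,\,2j-2d+7)\big).
\]
\end{enumerate}
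\end{theorem}

For $d\geq4$, the bound on generation degree in (ii) and (iii) is attained by every smooth manifold with positive first Betti number to which it applies; see Example \ref{sharp}. Since semi-induced modules over $\Q$ are induced, part (i) shows that the rational cohomology of the configuration spaces of a closed hyperbolic surface is induced, just as for an open surface. By localizing, part (i) also gives integral information for every $M$: above the range stated there, $H_0^{\FI}$ and $H_1^{\FI}$ of $H^j(F(M);\Z)$ are finite groups whose orders involve only primes $p\leq2\alpha j-\chi$.

The main step is to show that $H^j(F(M);\Q)$ becomes induced after $\max(\chi+1,0)$ shifts, whatever the value of $j$ (Theorem \ref{local}). This has the following consequence.

\begin{corollary}\label{poly}
Let $M$ be a closed connected manifold of dimension at least $2$. For each $j$, the character of the $S_n$-representation $H^j(F_n(M);\Q)$ is given by a single character polynomial of degree at most $\alpha j$ for all $n\geq0$ with $n>\chi(M)$. In particular, the Betti numbers agree with polynomials in $n$ in this range.
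\end{corollary}

The general polynomiality range in \cite[Theorem G]{Ba} grows linearly with $j$. For smooth orientable manifolds with $\chi(M)=0$, Corollary \ref{poly} is due to Ellenberg--Wiltshire-Gordon \cite{EW}.

\begin{remark}
The idea behind part (iii) is to add a point next to an existing one. For manifolds with a nowhere-vanishing vector field, this was done by Berrick--Cohen--Wong--Wu \cite{BCWW}, Cantero--Palmer \cite{CP} and Ellenberg--Wiltshire-Gordon \cite{EW}. Church--Miller--Nagpal--Reinhold \cite[Section 4]{CMNR} used it to improve the stable ranges for manifolds with two independent vector fields. The range $(\alpha j+1,\alpha j+2)$ in the presence of vector fields should be credited to these works. What (iii) adds is the better constant for $d\geq4$, and the extension to topological manifolds and to rings in which $\chi$ vanishes.

When $\chi\neq0$ we use a form of the transfer of Becker--Gottlieb \cite{BG} and Dold \cite{Do}. The Euler characteristic is also known to govern homological stability for \emph{unordered} configurations in closed manifolds; see Bendersky--Miller \cite{BM} and \cite{CP}.
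\end{remark}

\begin{remark}
We do not know whether the slope can be halved over $\Z$ for every manifold with $\chi\neq0$. We prove that it can for spheres (Example \ref{spheres}). For the other manifolds with $\chi\neq0$, our improvement to the integral range is the additive one in (iv) if $d\geq4$, and we claim none if $d=2$.
\end{remark}

\section{Local cohomology of $\FI$-modules}

In this section, we collect the algebra that converts vanishing of local cohomology into stable ranges. All $\FI$-modules considered here have finite presentation degree.

The \emph{shift} of $V$ is $(\Sigma V)_S=V_{S\sqcup *}$. We write $\iota_t\colon V_{S\setminus t}\to V_S$ for the map induced by an inclusion, so that $\iota_*$ is a map of $\FI$-modules $V\to\Sigma V$. An element is \emph{torsion} if some injection sends it to zero. The torsion submodule is denoted $\Hm^0(V)$, and its right derived functors $\Hm^i$ are called \emph{local cohomology}. The \emph{stable degree} $\delta(V)$ is the eventual value of $t_0(\Sigma^NV)$. The following facts, which build on work of Church--Ellenberg, Djament, Li--Ramos, Nagpal and Ramos, can be found in \cite[Theorems 2.3, 2.6, 2.10 and Propositions 2.9, 3.1]{CMNR}.

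\begin{theorem}[\cite{CMNR}]\label{facts}
The $\FI$-modules of finite presentation degree are closed under kernels, cokernels and extensions, and they have the following properties.
\begin{enumerate}
\item[(a)] $V$ is semi-induced if and only if $H_a^{\FI}(V)=0$ for all $a\geq1$. The module $\Sigma^NV$ is semi-induced for large $N$.
\item[(b)] $\delta(\Sigma V)=\delta(V)\leq t_0(V)$, with equality if $V$ is semi-induced. The stable degree of an extension is the maximum of the stable degrees of its two ends. For $N\geq1$, the cokernel of $V\to\Sigma^NV$ has stable degree $\max(\delta(V)-1,-1)$.
\item[(c)] Let $0\to V\to J^0\to\dots\to J^N\to0$ be a complex which is exact on large sets, with each $J^k$ semi-induced. Its cohomology, with $V$ placed in degree $0$, is $\Hm^*(V)$.
\item[(d)] If $V$ has range $(g,g+1)$, then $\Hm^0(V)_n=0$ for $n>2g$.
\end{enumerate}
\end{theorem}

A complex as in (c) is built as follows. Put $V^0=V$, let $J^k$ be a semi-induced shift $\Sigma^NV^k$ with $N\geq1$, and let $V^{k+1}=\coker(V^k\to J^k)$. Then $J^k$ is generated in degree at most $\delta(V)-k$, and
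\begin{equation}\label{dimshift}
\Hm^i(V)\cong\Hm^0(V^i).
\end{equation}
By (c), local cohomology commutes with $\Sigma$, vanishes on semi-induced modules, and vanishes in positive degrees on torsion modules. The next lemma is due to Li--Ramos \cite{LR}; we include its short proof.

\begin{lemma}\label{reg}
Suppose that $\Hm^i(V)_n=0$ whenever $n+i>r$. Then $t_0(V)\leq\max(\delta(V),r)$, and $H_a^{\FI}(V)_n=0$ for $a\geq1$ and $n>r+a$.
\end{lemma}

\begin{proof}
The module $\Hm^0(V)$ vanishes above degree $r$, so its $a$th $\FI$-homology vanishes above degree $r+a$, by the complex \eqref{koszul} below. It remains to treat $\overline V=V/\Hm^0(V)$, which is zero if $\delta(V)=-1$. Otherwise there is an exact sequence $0\to\overline V\to J^0\to V^1\to0$, where $V^1$ has smaller stable degree and satisfies the hypothesis with $r-1$ in place of $r$. Induction and the long exact sequence in $\FI$-homology finish the proof.
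\end{proof}

The \emph{local degree} $\ell(V)$ is the least $\ell\geq-1$ such that $\Sigma^{\ell+1}V$ is semi-induced. By the above, it is also the least $\ell\geq-1$ such that $\Hm^*(V)_n=0$ for all $n>\ell$.

\begin{lemma}\label{cokernel}
Let $g\geq0$, and let $0\to I\to T\to Q\to0$ be exact, with $T$ induced, $t_0(T)\leq g$ and $t_0(I)\leq g+1$. Suppose that $\Hm^i(Q)_n\neq0$. Then $n+2i\leq2g$. If the modules are finitely generated over $\Q$, then also $n+i\leq\max(g,2n-1)$.
\end{lemma}

\begin{proof}
The module $Q$ has range $(g,g+1)$, so the first claim holds for $i=0$ by Theorem \ref{facts}(d). Let $i\geq1$. We have $\Hm^i(Q)\cong\Hm^{i+1}(I)$ and $\delta(I)\leq g$. By \eqref{dimshift} applied to $I$, this module is the torsion submodule of $\coker(J^{i-1}\to J^i)$. That cokernel is zero if $i>g$, and has range $(g-i,g-i+1)$ otherwise. Hence $n\leq2(g-i)$.

The second claim is clear if $i<n$ or $i=0$, so assume that $i\geq\max(n,1)$. Put $k=i+1$, and extend scalars to $\mathbb C$. We use two results of Sam--Snowden \cite[Section 2.2 and Proposition 7.4.3]{SS}. First, modulo torsion modules, $I$ has finite length, and its simple constituents are modules $L_\lambda^{\geq D}$ with $|\lambda|\leq\delta(I)$. Here $L_\lambda^{\geq D}$ is made up of the irreducible representations $(m,\lambda_1,\lambda_2,\dots)$ with $m\geq D\geq\lambda_1$. Second, the irreducible representations in $\Hm^k(L_\lambda^{\geq D})$ are indexed by the partitions $\nu$ obtained from $(D,\lambda_1,\lambda_2,\dots)$ by deleting a connected border strip which occupies exactly the first $k$ rows.

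Since $k\geq2$, the functor $\Hm^k$ inverts maps with torsion kernel and cokernel. So $\Hm^k(I)_n\neq0$ implies that there are such $\lambda$ and $\nu$ with $|\nu|=n$. We have $\nu_m=\lambda_m-1$ for $m<k$ and $\nu_m=\lambda_{m-1}$ for $m>k$, while $\nu_k=0$ because $k>n$. Thus $n=|\lambda|-(k-1)\leq g-i$.
\end{proof}

\section{The puncture sequence}

In this section, we compare the configuration spaces of $M$ with those of the noncompact manifold $\Mo=M\setminus\{q\}$, for a fixed point $q$. From now on, $M$ is closed and connected of dimension $d\geq2$, and cohomology has coefficients in $R$. We write $P^k=H^k(F(\Mo))$.

Adding a point labelled $t$ near the puncture induces a map $\sigma_t\colon P^k_S\to P^k_{S\setminus t}$.

\begin{proposition}[Church--Ellenberg--Farb, Miller--Wilson]\label{open}
There is an isomorphism $P^k\cong\cI(U^k)$ under which $\sigma_t$ is the projection onto the summands $U^k_B$ with $t\notin B$. Moreover, $U^k_B=0$ for $|B|>\alpha k$.
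\end{proposition}

\begin{proof}
The maps $\sigma_t$ make $P^k$ an $\FI\sharp$-module \cite[Proposition 6.4.2]{CEF}, and the first statement is the classification of such modules \cite[Theorem 4.1.5]{CEF}. The degree bound holds for integral homology by \cite[Theorems 3.12 and 3.27]{MW19}. As in \cite[Lemma 2.6 and Corollary 2.7]{MW20}, it passes to cohomology by the universal coefficient theorem, because $\mathrm{Hom}(-,R)$ and $\mathrm{Ext}(-,R)$ preserve the direct sum decomposition of an $\FI\sharp$-module.
\end{proof}

Let $T^j_S=H^j(F_S(M),F_S(\Mo))$. We have an exact sequence of $\FI$-modules
\begin{equation}\label{les}
\cdots\longrightarrow T^j\longrightarrow H^j(F(M))\longrightarrow P^j\xrightarrow{\ \partial\ }T^{j+1}\longrightarrow\cdots,
\end{equation}
whose unordered analogue was used by Randal-Williams \cite{RW}. The complement of $F_S(\Mo)$ in $F_S(M)$ is the disjoint union over $s\in S$ of the closed sets $\{x_s=q\}\cong F_{S\setminus s}(\Mo)$. Each is a fiber of the bundle $x_s\colon F_S(M)\to M$, so it has a Thom class pulled back from $H^d(M,\Mo)$. The forgetful maps respect these classes, and we obtain an isomorphism of $\FI$-modules
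\[
T^j_S\cong\bigoplus_{s\in S}P^{j-d}_{S\setminus s}.
\]
Thus $T^j$ is induced from $B\mapsto\bigoplus_{s\in B}U^{j-d}_{B\setminus s}$. It follows that $H^j(F(M))$ has finite presentation degree and stable degree at most $\alpha j$, and that $H^j(F(M))\cong P^j$ for $j<d-1$. For $j\geq d-1$, the module $T^{j+1}$ is generated in degree at most
\[
g_j:=\alpha(j-d+1)+1.
\]

\begin{lemma}\label{linear}
For $j\geq d-1$, the image of $\partial\colon P^j\to T^{j+1}$ is generated in degree at most $g_j+1$.
\end{lemma}

\begin{proof}
It suffices to show that $\partial x=0$ for $x\in U^j_S$ with $|S|\geq g_j+2$. Note that $\sigma_tx=0$ for all $t\in S$.

Choose a chart centered at $q$, and let $E$ be a punctured round ball about $q$. Pushing configurations radially out of $E$ gives maps
\[
F_A(E)\times F_{S\setminus A}(\Mo)\longrightarrow F_S(\Mo).
\]
By pullback and slant product, each class in $H_k(F_A(E);\Z)$ defines an operation $P^j_S\to P^{j-k}_{S\setminus A}$. A single stationary point $t$ gives $\sigma_t$. A single point $s$ sweeping out a sphere about $q$ gives, up to sign, the $s$-component $\partial_s$ of $\partial$.

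Fix distinct $s,t,u\in S$. For $A\subseteq\{t,u\}$, let $c_A\in H_{d-1}(F_{\{s,t,u\}}(E);\Z)$ be the class in which $s$ sweeps out a round sphere about $q$, the points of $A$ are stationary inside the sphere, and the remaining points are stationary outside it. Let $o_q$, $o_t$ and $o_u$ be the classes in which $s$ sweeps out a small sphere about $q$, $t$ and $u$ respectively, with all spheres oriented by the chart. These three classes do not depend on the positions of $t$ and $u$, because $F_{\{t,u\}}(E)$ is path-connected. In the homology of $E$ minus two points we have $c_A=o_q+\sum_{v\in A}o_v$. Therefore
\[
c_\emptyset=c_{\{t\}}+c_{\{u\}}-c_{\{t,u\}}.
\]
If $v\in A$, we may represent $c_A$ with $v$ closer to $q$ than the other points. A radial isotopy then shows that the operation of $c_A$ is $\sigma_v$ followed by another operation, so it kills $x$. In the same way, the operation of $c_\emptyset$ is $\pm\sigma_u\sigma_t\partial_s$. Hence $\sigma_u\sigma_t\partial_sx=0$.

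The element $\partial_sx$ has components in the groups $U^{j-d+1}_B$ with $B\subseteq S\setminus s$ and $|B|\leq g_j-1$. Each such $B$ omits two elements $t,u$ of $S\setminus s$, so each component vanishes.
\end{proof}

\begin{proposition}\label{region}
Let $j\geq d-1$ and $V=H^j(F(M))$. If $\Hm^i(V)_n\neq0$, then
\[
n\leq2g_j\qquad\text{and}\qquad n+2i\leq2g_j+4.
\]
If $R=\Q$, then also $n+i\leq\max(g_j+2,\,2n+1)$.
\end{proposition}

\begin{proof}
Let $K^j$ and $Q^j$ be the kernel and cokernel of $\partial\colon P^j\to T^{j+1}$. By \eqref{les}, there is an exact sequence $0\to Q^{j-1}\to V\to K^j\to0$. Since $P^j$ and $T^{j+1}$ have no local cohomology, $\Hm^i(K^j)\cong\Hm^{i-2}(Q^j)$, where negative degrees are zero. So one of $\Hm^i(Q^{j-1})_n$ and $\Hm^{i-2}(Q^j)_n$ is nonzero. By Lemma \ref{linear}, we may apply Lemma \ref{cokernel} with $g=g_j$ to both $Q^{j-1}$ and $Q^j$, and the inequalities follow. For $R=\Q$ the modules are finitely generated, because $\Mo$ has finite type.
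\end{proof}

\section{Transfer maps}

In this section, we bound the local degree of $H^j(F(M))$ in terms of $\chi=\chi(M)$. We begin with the algebraic structure that makes this possible.

\begin{definition}
Let $V$ be an $\FI$-module over $R$, and let $c\in R$. A \emph{transfer with parameter $c$} on $V$ is a family of $R$-linear maps $\tau_S\colon V_{S\sqcup*}\to V_S$ such that
\begin{align}
\tau_S\,\iota_*&=(c-|S|)\cdot\id &&\text{on }V_S,\label{T1}\\
\tau_S\,\iota_t&=\iota_t\,\tau_{S\setminus t}-\rho_t &&\text{on }V_{(S\setminus t)\sqcup*},\text{ for }t\in S.\label{T2}
\end{align}
Here $\rho_t\colon V_{(S\setminus t)\sqcup*}\to V_S$ is induced by the bijection renaming $*$ as $t$.
\end{definition}

If $V$ has a transfer with parameter $c$, then the same maps give $\Sigma^mV$ a transfer with parameter $c-m$. In characteristic zero, these relations correspond under Schur--Weyl duality to the parabolic category $\mathcal O$ studied by Entova-Aizenbud \cite{EA}, and the next proof is modelled on Kostant's computation of the Laplacian \cite{Ko}. We need neither result.

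\begin{lemma}\label{casimir}
Suppose that $V$ has a transfer with parameter $c$ and that $\Sigma V$ is semi-induced. Then $c$ annihilates $H_a^{\FI}(V)$ for all $a\geq1$.
\end{lemma}

\begin{proof}
By Church--Ellenberg \cite[Proposition 5.10]{CE}, $\FI$-homology is computed by the complex
\begin{equation}\label{koszul}
C_a(V)_S=\bigoplus_{A\subseteq S,\ |A|=a}\textstyle\bigwedge^a\Z^A\otimes V_{S\setminus A},
\qquad
\displaystyle\beta(e\otimes v)=\sum_{t\in A}\epsilon_t(e)\otimes\iota_tv,
\end{equation}
where $\epsilon_t$ is contraction with the basis element $t$. Define $D_t\colon C_a(V)_S\to C_{a-1}(V)_{S\setminus t}$ by $D_t(e\otimes v)=\epsilon_t(e)\otimes v$, which is zero if $t\notin A$. These maps anticommute with $\beta$ and with each other. The exact sequence
\[
0\longrightarrow C_a(\Sigma V)_S\longrightarrow C_a(V)_{S\sqcup*}\xrightarrow{D_*}C_{a-1}(V)_S\longrightarrow0
\]
gives the long exact sequence of Gan \cite{Ga}. As $\Sigma V$ has no higher $\FI$-homology, the map
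\begin{equation}\label{D}
D_*\colon H_a^{\FI}(V)_{S\sqcup*}\longrightarrow H_{a-1}^{\FI}(V)_S
\end{equation}
is injective for $a=1$ and bijective for $a\geq2$. In particular, $D_sD_t$ is injective on $H_2^{\FI}(V)$. Since $D_sD_t\circ(s\,t)=-D_sD_t$, every transposition acts on $H_2^{\FI}(V)$ by $-1$.

Let $|S|=n$, and let $z\in C_2(V)_{S\sqcup*}$ be a cycle. Write $z=z_0+*\wedge z_1$, with $z_0\in C_2(\Sigma V)_S$ and $z_1=D_*z\in C_1(V)_S$. Then $\beta z_0=-\iota_*z_1$. Define maps $\tau$ and $\rho$ from $C_\bullet(\Sigma V)_S$ to $C_\bullet(V)_S$, of degrees $0$ and $-1$, by
\[
\tau(e\otimes v)=e\otimes\tau_{S\setminus A}v,
\qquad
\rho(e\otimes v)=\sum_{t\in A}\epsilon_t(e)\otimes\rho_tv.
\]
Relation \eqref{T2} says that $\tau\beta=\beta\tau-\rho$, and \eqref{T1} gives $\tau\iota_*z_1=(c-n+1)z_1$. Hence
\[
\rho z_0=\beta\tau z_0+(c-n+1)z_1.
\]
Now apply the operator $\sum_{t\in S}D_*\circ(t\,*)$ to $z$. It sends $z_0$ to $\rho z_0$. On a term $(*\wedge s)\otimes v$, only $t=s$ contributes, and the result is $-s\otimes v$. Thus
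\[
\sum_{t\in S}D_*\big((t\,*)z\big)=\rho z_0-z_1=\beta\tau z_0+(c-n)z_1.
\]
In homology the left side is $-n[z_1]$, so $c[z_1]=0$. By \eqref{D}, every class in $H_1^{\FI}(V)_S$ has the form $[z_1]$. This proves the claim for $a=1$, and \eqref{D} then gives it for all $a\geq1$.
\end{proof}

We will construct transfers by integration along $M$, using sheaf cohomology. Let $B$ be a manifold and $X=B\times M$. Let $w$ be the pullback to $X$ of the orientation sheaf of $M$ with coefficients in $R$. Slant product with the fundamental class gives a map $\int\colon H^{k+d}(X;w)\to H^k(B)$, which we normalize to be left $H^*(B)$-linear.

A map $f\colon B\to M$ has a graph $\Gamma_f\subseteq X$ and a Thom class $\Theta_f\in H^d_{\Gamma_f}(X;w)$. This class is pulled back from the Thom class of the diagonal $\Delta\subseteq M\times M$, and $\int\Theta_f=1$. Let $\omega\in H^d(M;w)$ be the class of a point. By the Lefschetz formula, $\Theta_{\id}$ restricts to $\chi\omega$ on $\Delta$. There is no ambiguity of sign, since $\chi=0$ when $d$ is odd.

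For an open set $W\subseteq X$, let $w_W$ be the extension by zero of $w|_W$. Then $H^*(X;w_W)$ is a module over $H^*(W)$ and maps to $H^*(X;w)$. So a class $\theta\in H^d(X;w_W)$ defines a map
\[
\tau_\theta\colon H^j(W)\longrightarrow H^j(B),\qquad x\longmapsto\textstyle\int x\cup\theta.
\]
Naturality of cup products and the Thom isomorphism give the following properties.
\begin{enumerate}
\item[(P1)] The construction commutes with pullback along maps $B'\to B$.
\item[(P2)] If $W\subseteq W'$ and $\theta$ maps to $\theta'\in H^d(X;w_{W'})$, then $\tau_\theta(x|_W)=\tau_{\theta'}(x)$ for $x\in H^j(W')$.
\item[(P3)] If $\Gamma_f\subseteq W$, then $\Theta_f$ lies in $H^d_{\Gamma_f}(X;w_W)=H^d_{\Gamma_f}(X;w)$, and $\tau_{\Theta_f}=(\id,f)^*$.
\end{enumerate}
We apply this to $X_S=F_S(M)\times M$. Write $\Gamma_s$ and $\Theta_s$ for the graph and Thom class of the coordinate $x_s$, and $\Gamma_q$ and $\Theta_q$ for those of the constant map to $q$. For $A\subseteq S$, put $W_A=X_S\setminus\bigcup_{s\in A}\Gamma_s$, and abbreviate $w_{W_A}$ to $w_A$. Note that $W_S=F_{S\sqcup*}(M)$.

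\begin{proposition}\label{transfer}
The $\FI$-module $H^j(F(M))$ has a transfer with parameter $\chi$.
\end{proposition}

\begin{proof}
First take $B=M$, and let $Z=\Delta\cup(M\times q)$. There is an exact sequence
\[
H^d_Z(M\times M;w_{M\times M\setminus\Delta})\longrightarrow H^d_Z(M\times M;w)\longrightarrow H^d(\Delta;w).
\]
The class $\chi\Theta_q-\Theta_{\id}$ maps to $\chi\omega-\chi\omega=0$. Fix a lift $\kappa$ of this class to the first group.

Now let $S$ be any finite set, and let $Z_S=\Gamma_q\cup\bigcup_{s\in S}\Gamma_s$. Fix a metric on $M$. Cover $X_S$ by $W_S$ and the pairwise disjoint open sets
\[
O_s=\{(x,y): y\text{ is strictly closer to }x_s\text{ than to }x_t\text{ for all }t\neq s\},\qquad s\in S.
\]
On $W_S\cap O_s$, every sheaf $w_A$ equals $w$, and $Z_S$ equals the codimension $d$ submanifold $\Gamma_q$. So $H^{d-1}_{Z_S}(W_S\cap O_s;w_A)=0$. By Mayer--Vietoris, a class in $H^d_{Z_S}(X_S;w_A)$ is the same thing as a family of classes on $W_S$ and the $O_s$, with supports in $Z_S$, which agree on overlaps.

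Define $\theta_S\in H^d_{Z_S}(X_S;w_S)$ to be $\chi\Theta_q$ on $W_S$, and to be the pullback of $\kappa$ along $(x,y)\mapsto(x_s,y)$ on $O_s$. These classes agree on overlaps, because $\kappa$ restricts to $\chi\Theta_q$ away from $\Delta$. Put $\tau_S=\tau_{\theta_S}$.

The image of $\theta_S$ in $H^d_{Z_S}(X_S;w)$ is $\chi\Theta_q-\sum_{s\in S}\Theta_s$, since this is true on each set of the cover. By (P2) and (P3), this proves \eqref{T1}.

Let $t\in S$, and let $\pi\colon X_S\to X_{S\setminus t}$ be the map forgetting $x_t$. We claim that the image of $\theta_S$ in $H^d_{Z_S}(X_S;w_{S\setminus t})$ is
\[
\pi^*\theta_{S\setminus t}-\Theta_t.
\]
On $W_S$, both classes are $\chi\Theta_q$. For $s\neq t$, the set $O_s$ misses $\Gamma_t$ and is mapped by $\pi$ into the corresponding set for $S\setminus t$, so on $O_s$ both classes are the pullback of $\kappa$. Finally, $\pi(O_t)$ misses the graphs $\Gamma_s$ with $s\neq t$, so on $O_t$ both classes are $\chi\Theta_q-\Theta_t$. This proves the claim, and (P1)--(P3) now give \eqref{T2}.
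\end{proof}

When the Euler class vanishes at one of the points, we can use a class supported at that point alone. This is a cohomological version of the doubling maps in \cite{BCWW,CP,EW}.

\begin{proposition}\label{doubling}
Let $m\geq1$, and suppose that $\chi\omega$ pulls back to zero along $x_1\colon F_m(M)\to M$. Then $\Sigma^mH^j(F(M))$ is semi-induced for all $j$.
\end{proposition}

\begin{proof}
Write $[m]=\{1,\dots,m\}$. By hypothesis, the class $\Theta_1$ on $X_{[m]}$ restricts to zero on $\Gamma_1$. So it lifts to a class $\eta\in H^d_{\Gamma_1}(X_{[m]};w_{\{1\}})$. For $S\supseteq[m]$, the sheaves $w_S$ and $w_{\{1\}}$ on $X_S$ agree near $\Gamma_1$. The pullback of $\eta$ therefore determines a unique class $\eta_S\in H^d_{\Gamma_1}(X_S;w_S)$.

Put $V=\Sigma^mH^j(F(M))$. The classes $\eta_S$ are all pulled back from $\eta$, so by (P1) and (P2) the maps $\tau_{\eta_S}$ commute with all injections fixing $[m]$. They thus define a map of $\FI$-modules $\Sigma V\to V$. By (P2) and (P3), it is a left inverse of $\iota_*$. Shifting and composing, we see that $V$ is a retract of $\Sigma^NV$ for every $N$. The result follows from Theorem \ref{facts}(a).
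\end{proof}

\begin{theorem}\label{local}
Let $\ell$ be the local degree of $H^j(F(M);R)$. Either $\ell=-1$, or $\chi-\ell$ is not a unit of $R$. In particular, $\ell\in\{-1,\chi\}$ if $R=\Q$. If $\chi=0$ in $R$, then $\ell\leq0$.
\end{theorem}

\begin{proof}
Suppose that $\ell\geq0$, and put $V=\Sigma^\ell H^j(F(M))$. Then $\Sigma V$ is semi-induced and $V$ is not, so $H_a^{\FI}(V)\neq0$ for some $a\geq1$. By Proposition \ref{transfer}, $V$ has a transfer with parameter $\chi-\ell$. By Lemma \ref{casimir}, this parameter annihilates a nonzero $R$-module, so it is not a unit. The last statement is Proposition \ref{doubling} with $m=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section, we combine Proposition \ref{region} with Theorem \ref{local}, and then discuss sharpness.

\begin{proof}[Proof of Theorem \ref{main}]
If $j<d-1$, then $V\cong P^j$ is induced with range $(\alpha j,\alpha j)$, and all four statements hold. Assume that $j\geq d-1$, and write $g=g_j$ and $\ell=\ell(V)$. We have $g\leq\alpha j$ and
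\[
a_j=\max(\alpha j,\,g+2),\qquad b_j=\max(\alpha j,\,g+3).
\]
Recall that $\delta(V)\leq\alpha j$. If $\ell=-1$, then $V$ is semi-induced with range $(\alpha j,\alpha j)$, and again all four statements hold. So assume that $\ell\geq0$.

By Proposition \ref{region}, $\ell\leq2g$. If $\Hm^i(V)_n\neq0$, then adding the inequalities $n\leq\ell$ and $n+2i\leq2g+4$ gives $n+i\leq g+2+\lfloor\ell/2\rfloor$. By Lemma \ref{reg}, $V$ has range
\begin{equation}\label{master}
\Big(\max\big(\alpha j,\ g+2+\lfloor\ell/2\rfloor\big),\ \max\big(\alpha j,\ g+3+\lfloor\ell/2\rfloor\big)\Big).
\end{equation}

Under the hypothesis of (i), the positive integers up to $2g-\chi$ are units of $R$. Since $\ell\leq2g$, Theorem \ref{local} forces $\ell\leq\chi$. If $\chi<0$, this contradicts $\ell\geq0$, so $V$ is semi-induced. If $\chi\geq0$, the claim follows from \eqref{master}.

For (ii), we have $\ell=\chi$. By the last part of Proposition \ref{region}, Lemma \ref{reg} applies with $r=\max(g+2,2\chi+1)$. Since $2\chi+2\leq j$, the resulting range is $(a_j,b_j)$.

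For (iii), Theorem \ref{local} gives $\ell=0$, and we apply \eqref{master}. For (iv), we apply \eqref{master} with $\ell\leq2g$ and $g=j-d+2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
Let $V=H^j(F(M);\Q)$, and consider the complex $0\to V\to J^0\to J^1\to\cdots$ built after Theorem \ref{facts}. By Theorem \ref{local}, it is exact on sets of size $n>\chi$. Induced modules over $\Q$ are projective, so each $J^k$ is induced, and it is finitely generated in degree at most $\alpha j$. The character of such a module is given by a character polynomial of degree at most $\alpha j$ for all $n\geq0$ \cite[Theorem 4.1.7]{CEF}. Take the alternating sum.
\end{proof}

\begin{remark}
The bound $\alpha k$ entered only through Proposition \ref{open}. If $\gamma$ is any nondecreasing function with $t_0(P^k)\leq\gamma(k)$ for all $k\geq0$, then \eqref{master} holds with $\gamma(j)$ in place of $\alpha j$ and with $g=\gamma(j-d+1)+1$. So the argument can also be combined with the connectivity hypotheses of \cite{Ba,Gu}.
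\end{remark}

\begin{example}\label{sharp}
Let $M$ be smooth of dimension $d\geq3$, with a nonzero class $\xi\in H^1(M;\Z)$. Choose an embedded circle with trivial normal bundle on which $\xi$ is nonzero. Taking $n$ parallel copies gives a map $(S^1)^n\to F_n(M)$. The $\binom nj$ classes $\prod_{s\in B}x_s^*\xi$ with $|B|=j$ pull back to linearly independent classes on this torus. A finitely generated $\FI$-module of generation degree less than $j$ has rank $O(n^{j-1})$, so $H^j(F(M))$ has generation degree at least $j$, over both $\Z$ and $\Q$. Thus $a_j$ is optimal for $d\geq4$, and $b_j$ is optimal for $d\geq5$, for every $j$.

For $d=3$, both bounds are attained by $S^3$ with $j=2$. Indeed, $F_n(S^3)\cong S^3\times F_{n-1}(\mathbb R^3)$, so $H^2(F_n(S^3);\Z)$ vanishes for $n\leq2$ and has ranks $1$ and $3$ for $n=3$ and $n=4$. By \eqref{koszul}, there is a generator in degree $3$ and a relation in degree $4$.
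\end{example}

\begin{example}
The local degree can equal $\chi$ for every $\chi\geq2$. Let $M=\mathbb{CP}^m$ and $n=\chi=m+1$, and let $h_s$ be the hyperplane class of the point labelled $s$. The Vandermonde determinant $v=\det(h_s^k)_{1\leq s\leq n,\,0\leq k\leq m}$ is nonzero in $H^*(F_n(M);\Q)$: up to sign, it restricts to the Euler class of the flag manifold of pairwise orthogonal lines. On $F_{[n]\sqcup*}(M)$, the diagonal classes $\sum_kh_s^kh_*^{m-k}$ vanish for $1\leq s\leq n$. Multiplying this linear system by the adjugate matrix gives $\iota_*v=0$. So $v$ is a nonzero torsion element on a set of size $\chi$.
\end{example}

\begin{example}\label{spheres}
Let $M=S^d$ with $d$ even, let $R=\Z$, and put $\omega_s=x_s^*\omega$. The diagonal classes $\omega_s+\omega_t$ vanish on $F_3(M)$, so
\[
\chi\omega_1=(\omega_1+\omega_2)+(\omega_1+\omega_3)-(\omega_2+\omega_3)=0.
\]
Proposition \ref{doubling} gives $\ell\leq2$, and \eqref{master} gives the integral range $(a_j+1,b_j+1)$. In particular, $H^j(F(S^2);\Z)$ has range $(2j+2,2j+3)$. For $j=1$, this agrees with the range $(4j,4j+1)$ of \cite{MW20}, which is sharp in that case by Bahran \cite[Example 4.12]{Ba}. For every $j\geq2$, it is strictly smaller. Finally, $H^1(F_n(S^2))$ has rank $n(n-3)/2$ for $n\geq3$ but not for $n=2$, so the threshold $n>\chi(M)$ in Corollary \ref{poly} cannot be lowered in general.
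\end{example}

\end{document}
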